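\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoA}{Theorem A}
\newtheorem*{theoB}{Theorem B}
\newtheorem*{theoC}{Theorem C}
\newtheorem*{theoD}{Theorem D}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}
\newcommand{\M}{\mathcal M}
\newcommand{\Mr}{\mathcal M_{\rm red}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathcal E}
\newcommand{\W}{\mathcal W}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}
\title[Frobenius kernels and Schubert classes]{Frobenius kernels and Schubert classes on moduli spaces of $p$-divisible groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
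We refine Viehmann's description of the reduced Rapoport--Zink space of a $p$-divisible group with arbitrary Newton polygon. For each subscheme defined by bounding the Frobenius kernel, for instance by bounding the $a$-number, we find the connected and the irreducible components together with the action of the self-quasi-isogenies. We also show that the Chern classes of the Lie algebra generate the cohomology ring of an explicit Schubert variety. For a simple isocrystal this is the whole cohomology ring of a connected component.
\end{abstract}
\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p$, with ring of Witt vectors $W$ and Frobenius $\sigma$, and a $p$-divisible group $\mathbb X$ over $k$. Write $(N,F)$ for its covariant rational Dieudonn\'e module, $V=pF^{-1}$, and $J=\operatorname{Aut}(N,F)$. Rapoport and Zink \cite{RZ} construct a formal scheme $\M$ over $W$ parametrising $p$-divisible groups $X$ with a quasi-isogeny from $\mathbb X$ modulo $p$. The $k$-points of $\Mr$ are the lattices $M\subset N$ stable under $F$ and $V$. The \'etale and multiplicative parts of $\mathbb X$ only contribute a discrete factor, so we take $\mathbb X$ to be nonzero and bi-infinitesimal.

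Write $N=\bigoplus_{j=1}^rN_j$, where $N_j$ is simple of dimension $h_j=m_j+n_j$ and the slopes $m_j/h_j$ are weakly increasing. Put $m=\sum m_j$ and $n=\sum n_j=\dim\mathbb X$. Choose nonzero $e_{j,i}\in N_j$ for $i\in\Z$ with $Fe_{j,i}=e_{j,i+m_j}$ and $Ve_{j,i}=e_{j,i+n_j}$. The $e_{j,i}$ with $i\ge0$ span the minimal lattice $M_0$. Its stabiliser $J_0$ is a maximal compact subgroup of $J$. Let $\varpi_j\in J$ map $e_{j,i}$ to $e_{j,i+1}$ and fix the other summands.

We encode the Newton polygon as the concave function $\Gamma:[0,m]\to[0,n]$ whose graph starts at $(0,0)$ and has the edges $(m_1,n_1),\dots,(m_r,n_r)$. For $1\le a\le m$ put
\[
\mu_a=n-\lceil\Gamma(a)\rceil,\qquad \alpha_a=\lfloor\Gamma(a)\rfloor-\lfloor\Gamma(a-1)\rfloor .
\]
Then $\mu$ is a partition of
\begin{equation}\label{delta}
\delta=\sum_j\frac{(m_j-1)(n_j-1)}2+\sum_{j<j'}m_jn_{j'} .
\end{equation}

Extending work of de Jong and Oort \cite{dJO}, Viehmann \cite{V1} proved that $\pi_0(\Mr)\cong\Z$, that the irreducible components are indexed by $J/J_0$, and that they have dimension $\delta$. For simple $N$ she computed the Betti numbers. The first three results have since been extended to other groups, see \cite{CKV,GLX} for connected components, \cite{GHKR,V2,Zhu} for the dimension, and \cite{Nie,ZZ,HZZ} for irreducible components. Here we keep the space $\Mr$ and strengthen the theorems themselves.

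Viehmann obtains the irreducible components from the open locus where the $a$-number is one. To treat its complement, consider the kernel of Frobenius on $X$. Its isomorphism class is determined by the restricted Lie algebra of $X$, that is, by the Jordan type of $F$ on $M/VM$. We call this partition of $n$ the \emph{type} of $M$. Its number of parts is the $a$-number. For a partition $\lambda$ of $n$, let $\M_\lambda\subseteq\Mr$ be the locus of type $\lambda$, and let $\M_{\le\lambda}$ be the closed locus of type at most $\lambda$ in the dominance order. Put
\[
\Lambda(a)=\lambda_1+\dots+\lambda_a,\qquad c(\lambda)=\sum_a(a-1)\lambda_a .
\]
We write $\lambda\ge\Gamma$ if $\Lambda(a)\ge\Gamma(a)$ for $1\le a\le m$.

\begin{theoA}
Let $\lambda\ge\Gamma$. Let $J_\lambda$ be generated by $J_0$ and by the elements $\varpi_j\varpi_{j+1}^{-1}$ for those $j<r$ with $\Lambda(m_1+\dots+m_j)>n_1+\dots+n_j$. Then
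\[\pi_0(\M_{\le\lambda})\cong J/J_\lambda .\]
Any two $k$-points of a connected component are joined in it by a chain of rational curves.
\end{theoA}

Let $K_{\lambda\alpha}$ be the number of semistandard tableaux of shape $\lambda$ and content $\alpha$.

\begin{theoB}
The scheme $\M_{\le\lambda}$ is nonempty if and only if $\lambda\ge\Gamma$. In this case:
\begin{enumerate}
\item Its irreducible components form $K_{\lambda\alpha}$ orbits under $J$, each isomorphic to $J/J_0$.
\item Each component has dimension $\delta-c(\lambda)$ and meets $\M_\lambda$.
\end{enumerate}
\end{theoB}

Theorems A and B of \cite{V1} are the case $\lambda=(n)$. The hook $\lambda=(n-a+1,1^{a-1})$ gives the locus of $a$-number at least $a$. With $A=\sum_j\min(m_j,n_j)$, this locus is nonempty exactly for $a\le A$, has pure codimension $\binom a2$, and has $\binom{A-1}{a-1}$ orbits of components. The closest earlier result we know is Harashita's description \cite{Hara} of the $a$-number strata in the supersingular locus of $\mathcal A_g$.

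We turn to cohomology. The quotients $M/FM$ form a vector bundle $\W$ of rank $m$ on the perfection of $\Mr$. For a partition $\kappa$ with at most $m$ parts, let $s_\kappa(\W)$ be the Schur polynomial in its Chern roots. Let $\ell\ne p$ be a prime. Let $\Omega_\mu$ be the Schubert variety of dimension $\delta$ attached to $\mu$ in the Grassmannian of $m$-planes in $k^{m+n}$, so that
\[
H^*(\Omega_\mu,\Q_\ell)=\Q_\ell[x_1,\dots,x_m]^{S_m}/\langle s_\kappa\mid\kappa\not\subseteq\mu\rangle .
\]

\begin{theoC}
\begin{enumerate}
\item In $H^*(\Mr,\Q_\ell)$ we have $s_\kappa(\W)=0$ for $\kappa\not\subseteq\mu$, and the $s_\kappa(\W)$ with $\kappa\subseteq\mu$ are linearly independent. The Chern classes of $\Lie X$ generate a subring isomorphic to $H^*(\Omega_\mu,\Q_\ell)$.
\item If $N$ is simple and $\Mr^0$ is a connected component, then
\[H^*(\Mr^0,\Q_\ell)\cong H^*(\Omega_\mu,\Q_\ell)\]
as graded rings.
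\end{enumerate}
\end{theoC}

Thus \eqref{delta} is the top degree of a ring which we know completely. In particular, the Chern numbers of $\W$ on each irreducible component are proportional to those of the tautological bundle on $\Omega_\mu$. The equality of Betti numbers in (ii) also follows from the combinatorics of \cite{GM,TW}. For the cohomology rings of the analogous compactified Jacobians see \cite{OY}. If $N$ is not simple we do not determine the rest of the cohomology. In particular, we do not prove that every $J$-invariant class lies in the subring of (i).

Finally, the equidimensionality in Theorem B does not extend from the kernel of Frobenius to the kernel of $p$.

\begin{theoD}
Let $\mathbb X$ be supersingular of height $12$. There is a group scheme $G$ such that the locus $X[p]\cong G$ in $\Mr$ has a component of dimension $12$ and a component of smaller dimension.
\end{theoD}

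For Theorems A and B we regard $F$ as a uniformiser and $V$ as a Frobenius. Then $\M_\lambda$ resembles an affine Deligne--Lusztig variety for $GL_m$ and the coweight $\lambda$. Chains of lattices with period $F$ do not form a building, but the reduction method of Deligne--Lusztig, G\"ortz--He and He \cite{DL,GH,He} still applies to them. Our use of purity follows \cite{HV}. Theorem A is modelled on \cite{V3}, and the first step of its proof adapts an argument of He and Zhou \cite{HZ}. For Theorem C we realise Macdonald's difference operator by a correspondence, and we obtain relations from subbundles on the Fargues--Fontaine curve. Such subbundles also underlie Hartl's examples of non-admissible filtrations \cite{Hartl}.

\tableofcontents

\section{Review of methods}

\subsection{Lattices}
Our assertions are insensitive to extension of $k$ and to perfection. We therefore take $k=\overline{\mathbb F}_p$, and pass to perfections without changing notation, except when deformations are considered. Arguments with points are valid over every algebraically closed extension of $k$.

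The lattices in $N$ form an increasing union of perfections of projective schemes, and the determinant line bundle $\mathcal L$ is ample \cite{BS}. The closed subscheme of lattices stable under $F$ and $V$ is $\Mr$ \cite[Prop.~3.11]{Zhu}. A proper morphism of such perfect schemes which is bijective on geometric points is an isomorphism \cite[Lemma 3.8]{BS}.

For a partition $\lambda$ of $n$ put
\begin{equation}\label{rho}
\rho_i(\lambda)=\sum_a\min(\lambda_a,i)=\min_{a\ge0}\,(ia+n-\Lambda(a)).
\end{equation}
Then $\kappa\le\lambda$ if and only if $\rho_i(\kappa)\ge\rho_i(\lambda)$ for all $i\ge0$. If $M$ has type $\lambda$, then $\rho_i(\lambda)$ is the length $\rho_i(M)$ of $M/(VM+F^iM)$.

\subsection{Affine Deligne--Lusztig varieties}
Let $(N',F')$ be the isocrystal having, for each $j$, a simple summand of dimension $m_j$ and slope $n_j/m_j$. Let $J'$ be its automorphism group and $J_0'$ a maximal compact subgroup. Let $X_\lambda(N')$ be the scheme of lattices $L$ such that $F'L\subseteq L$ has elementary divisors $\lambda$.

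\begin{theorem}\label{known}
$X_\lambda(N')$ is nonempty if and only if $\lambda\ge\Gamma$. Its dimension is then
\begin{equation}\label{dimsum}
\sum_{a=1}^m(\Lambda(a)-\lceil\Gamma(a)\rceil)=\delta-c(\lambda),
\end{equation}
and its top-dimensional components form $K_{\lambda\alpha}$ orbits isomorphic to $J'/J_0'$.
\end{theorem}

The three assertions are the case of $GL_m$ of \cite{KR}, of \cite[Thm.~3.1]{Zhu}, and of \cite{Nie,ZZ} together with \cite[Thm.~A]{HZZ}. Here $K_{\lambda\alpha}$ is the weight multiplicity in the Chen--Zhu conjecture, and the very special parahoric subgroups of $J'$ are the conjugates of $J_0'$.

\subsection{Affine permutations}
Let $\widetilde W$ be the group of bijections $w$ of $\Z$ with $w(i+m)=w(i)+m$. For $m\ge2$ the simple reflection $s_i$ exchanges $i-1$ and $i$ periodically. The length $l(w)$ counts inversions up to translation by $m$. An element $x$ is \emph{straight} if $l(x^t)=t\,l(x)$ for all $t\ge0$. We write $w\to w'$ if $w'$ arises from $w$ by successive conjugations by simple reflections, none of which increases the length.

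A \emph{normal form} is a product $ux$ of the following kind. The element $x$ is straight. There is a partition of $\Z$ into finite intervals, called \emph{blocks}, which are permuted by $x$ and by translation by $m$, and $x$ is a translation on each block. In each orbit of blocks under these two maps one block is chosen. On this block and its translates by $m\Z$ the element $u$ is a Coxeter element of the symmetric group. Elsewhere $u$ is the identity.

\begin{lemma}\label{normal}
For each $w$ there is a normal form $ux$ with $w\to ux$.
\end{lemma}
\begin{proof}
By He and Nie \cite{HN}, see \cite[Thm.~2.3]{He}, we have $w\to ux$ with $x$ and the blocks as above, and with $u$ some permutation preserving each block. We have $l(ux)=l(u)+l(x)$. Conjugation by the first letter $s$ of a reduced word for $u$ removes it and appends $xsx^{-1}$, so it does not increase the length. The same holds for the opposite move.

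In this way we move $u$ into the chosen blocks. A letter carried once around an orbit returns unchanged, so we can also perform cyclic shifts in each chosen block. By \cite[Thm.~3.2.9]{GP} these lead to a product of distinct simple reflections. Now subdivide the blocks according to its support.
\end{proof}

\subsection{Deformations}
Let $x\in\Mr(k)$. The spectrum $D$ of the completed local ring of $\M\otimes k$ at $x$ is regular of dimension $mn$, and carries the universal deformation of $X_x$ in characteristic $p$. We use the following facts.
\begin{itemize}
\item[(D1)] Under a local morphism between spectra of power series rings over $k$, each component of the preimage of an irreducible closed subset of codimension $c$ has codimension at most $c$ \cite[Ch.~V]{Se}.
\item[(D2)] On an irreducible closed subset of $D$, the locus where the Newton polygon differs from the generic one is empty or of pure codimension one \cite[Thm.~4.1]{dJO}.
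\item[(D3)] The locus in $D$ where the geometric fibre is isomorphic to $X_x$ has dimension $\sum_{j<j'}(n_jm_{j'}-m_jn_{j'})$ \cite{Oo}. By \eqref{delta} this equals $mn-m-n+r-2\delta$.
\item[(D4)] Over a strictly henselian perfect ring, passage to the special fibre is an equivalence on $p$-divisible groups with constant Newton polygon up to isogeny \cite[Lemma 4.3.15]{CS}.
\end{itemize}

\section{Lattice chains}

We treat two cases simultaneously. In each we have a vector space with two commuting operators $\Pi$ and $\Phi$:
\[
\text{(I)}\quad N,\ \Pi=F,\ \Phi=V;\qquad\qquad\text{(II)}\quad N',\ \Pi=p,\ \Phi=F'.
\]
In this section we write $N,J,J_0$ in both cases. A \emph{chain} is a sequence $L=(L_i)_{i\in\Z}$ of lattices such that $L_{i+1}\subset L_i$ has colength one and $L_{i+m}=\Pi L_i$.

\subsection{Relative position}
For two chains define $w=\inv(L,L')$ by
\[w(i)=\max\{j\mid L_i'\cap L_j\not\subseteq L'_{i+1}\}.\]
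Thus $w(i)=j$ if and only if $L'_i\cap L_j\ne L'_{i+1}\cap L_j+L'_i\cap L_{j+1}$. This condition is symmetric, so $w\in\widetilde W$ and $\inv(L',L)=w^{-1}$. The definition gives
\begin{gather}
\operatorname{lg}\,L_i'/(L_i'\cap L_j)=\#\{t\ge i\mid w(t)<j\},\label{rank}\\
(L_i'\setminus L'_{i+1})\cap L_{w(i)+1}=\emptyset.\label{star}
\end{gather}
The lengths \eqref{rank} are semicontinuous. Hence $w$ can only decrease in the Bruhat order under specialisation \cite[Thm.~8.3.7]{BB}.

Suppose that $w$ maps an interval $[a,b)$ onto an interval $[a',b')$. By \eqref{rank} this property depends only on $L'_a,L'_b,L_{a'},L_{b'}$, and $L'_a\cap L_{a'}$ maps onto both sides of
\begin{equation}\label{zass}
L'_a/L'_b\cong L_{a'}/L_{b'}
\end{equation}
with kernel $L'_b\cap L_{b'}$. This defines the isomorphism \eqref{zass}. The restriction of $w$ to $[a,b)$ is the relative position of the two composition series of this module.

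The \emph{$s_i$-panel} of $L'$ consists of the chains which agree with $L'$ at all indices not congruent to $i$. It is a projective line if $p$ kills $L'_{i-1}/L'_{i+1}$, and a point otherwise. The second possibility occurs only in case (I).

\begin{lemma}\label{panel}
Let $w=\inv(L,L')$ and $s=s_i$. For exactly one $L''$ in the $s$-panel of $L'$, the position $\inv(L,L'')$ is the shorter of $w$ and $ws$. For all others it is the longer one. The same holds for the panel of $L$, with $sw$ in place of $ws$.
\end{lemma}
\begin{proof}
Only the values at $i-1$ and $i$ and their translates can change. The chain $L$ induces on $L'_{i-1}/L'_{i+1}$ a filtration with two jumps $j_1<j_2$ and an intermediate step $Q$ of length one. The values at $(i-1,i)$ are $(j_1,j_2)$ if $L''_i/L'_{i+1}=Q$, and $(j_2,j_1)$ otherwise.
\end{proof}

\begin{lemma}\label{add}
Let $y=\inv(L,L')$ and $z=\inv(L',L'')$ satisfy $l(yz)=l(y)+l(z)$. Then $\inv(L,L'')=yz$, and $L_{yz(i)}\cap L''_i\subseteq L'_{z(i)}$ for all $i$.
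\end{lemma}
\begin{proof}
If $l(z)=0$, then $L''_i=L'_{z(i)}$. If $z=s_j$, the first claim is Lemma \ref{panel}. The only inclusion to check is then $L_{y(j)}\cap L'_{j-1}\subseteq L'_j$, which holds as $y(j)>y(j-1)$. In general write $z=z's$ with $l(z')<l(z)$. Insert the chain $L'''$ in the $s$-panel of $L''$ with $\inv(L',L''')=z'$, and use induction.
\end{proof}

\subsection{Reduction}
Let $X_w$ be the scheme of chains with $\inv(L,\Phi L)=w$. It is locally perfectly of finite type, because $L_0$ varies in a closed affine Deligne--Lusztig variety. We call $w$ \emph{admissible} if $w(i)>i-m$ for all $i$.

\begin{proposition}\label{red}
Let $w$ be admissible, and let $s=s_i$ satisfy $sws\ne w$ and $l(sws)\le l(w)$. Then $sw$ and $sws$ are admissible.
\begin{enumerate}
\item If $l(sws)=l(w)$, then $X_w\cong X_{sws}$.
\item Otherwise there is a morphism $X_w\to X_{sws}\cup X_{sw}$. Over $X_{sws}$ it is the complement of a section in a $\mathbb P^1$-bundle. Over $X_{sw}$ it is the complement of two disjoint sections.
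\end{enumerate}
These morphisms commute with $J$.
\end{proposition}
\begin{proof}
Put $v(j)=w(j)+m$. We have $v(i-1)\ne i$. Indeed, otherwise $v(i)>v(i-1)$ and $v^{-1}(i-1)<v^{-1}(i)$, whereas one of $sw$ and $ws$ is shorter than $w$. Merge $i-1$ and $i$ into one class, and likewise their translates. Then $v$ maps every integer into a later class, and so do $sv$ and $svs$. This proves admissibility. It also shows that the $s$-panel of any $L'\in X_{sw}\cup X_{sws}$ is a projective line: in case (I), $\inv(L',pL')$ is $sv$ or $svs$, so $pL'_{i-1}\subseteq L'_{i+1}$ by \eqref{rank}.

We may assume $l(sw)<l(w)$, after exchanging $w$ and $sws$ in (i). For $L\in X_w$ let $L'$ be the chain in its $s$-panel with $\inv(L',\Phi L)=sw$. The graph of $L\mapsto L'$ is proper and bijective over $X_w$, so this is a morphism. We now apply Lemma \ref{panel} to the panel of $\Phi L$.

In (i) we get $L'\in X_{sws}$. Conversely, for each $L'\in X_{sws}$ there is exactly one $L$ in its panel with $\inv(L',\Phi L)=sw$, and it lies in $X_w$.

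In (ii) we get $L'\in X_{sws}\cup X_{sw}$. The fibre over such an $L'$ consists of the chains $L\ne L'$ in its panel with $\inv(L',\Phi L)\ne sws$. The second condition excludes exactly one chain, which equals $L'$ if and only if $L'\in X_{sws}$.
\end{proof}

\subsection{Normal forms}
The \emph{slope} of $i\in\Z$ under $x\in\widetilde W$ is $\lim_t x^t(i)/tm$. The slopes of $x$ are those of $0,\dots,m-1$. By a Drinfeld space we mean the complement of all rational hyperplanes in a projective space over a finite field.

\begin{proposition}\label{base}
Let $w=ux$ be an admissible normal form. Then $X_w$ is nonempty if and only if the slopes of $x$ are those of $\Gamma$, with multiplicities. Assume this.
\begin{enumerate}
\item The irreducible components of $X_w$ are products of Drinfeld spaces of total dimension $l(u)$, and $J$ permutes them transitively.
\item Their stabilisers are conjugate to $J_0$ if and only if there is one orbit of blocks for each slope.
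\item If $u=1$, then in case (I) all members of a chain in $X_w$ lie in $J\cdot M_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
The map $x+m$ sends a block $B$ onto the block $w(B)+m$. The latter contains an integer larger than $\max B$, so it lies to the right of $B$. In particular $x$ is admissible.

Let $\Delta$ be the free abelian group on $\Pi$ and $\Phi$. It acts on $N$, and on $\Z$ by $\Pi(i)=i+m$ and $\Phi(i)=x(i)$. It contains $p$, which moves every integer to the right. The elements of $\Delta$ outside $p^\Z$ are $\sigma^e$-linear with $e\ne0$.

\emph{Step 1: the standard chain.} As $x$ is straight, two integers change their order at most once under iteration of $x$. If they have equal slope, their difference is periodic, so they never do. Thus $\Delta$ acts by translations on the ordered set $Z_s\cong\Z$ of integers of slope $s$. Write $s=n_s/m_s$ in lowest terms. Then $\Pi$ and $\Phi$ translate by $d_sm_s$ and $d_sn_s$ for some $d_s\ge1$. There are $d_s$ orbits, and their stabiliser is generated by $\theta_s=\Pi^{-n_s}\Phi^{m_s}$.

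Let $N_x$ be the $W[1/p]$-vector space generated by symbols $e_i$ with $pe_i=e_{p(i)}$. Let $\Delta$ act semilinearly by $\gamma e_i=e_{\gamma(i)}$. Each orbit spans a simple isocrystal. Hence $N_x\cong N$ if and only if $x$ has the slopes of $\Gamma$. The lattices $E_j=\sum_{i\ge j}We_i$ form a chain with $\inv(E,\Phi E)=x$. In case (I) they are minimal lattices.

\emph{Step 2: straight elements.} Let $L\in X_x$. We claim that $(N,L)\cong(N_x,E)$. Put
\[I_i=\bigcap_{t\in\Z}\Phi^{-t}L_{x^t(i)},\]
so that $\gamma I_i=I_{\gamma(i)}$ for $\gamma\in\Delta$. By Lemma \ref{add} we have $\inv(\Phi^{-T}L,\Phi^TL)=x^{2T}$ for $T>0$. So there is a vector
\[
v\in\Phi^TL_{x^{-T}(i)}\cap\Phi^{-T}L_{x^T(i)},\qquad v\notin\Phi^TL_{x^{-T}(i)+1}.
\]
By the same lemma $v\in\Phi^{-t}L_{x^t(i)}$ for $|t|\le T$, and repeated use of \eqref{star} gives $v\notin L_{i+1}$. After scaling, $v$ has any prescribed nonzero class in $L_i/L_{i+1}$. A decreasing sequence of cosets of submodules of a lattice has nonempty intersection. Hence $I_i\not\subseteq L_{i+1}$.

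For $i\in Z_s$ the operator $\theta_s$ is bijective on $I_i$, so $I_i$ is generated by its fixed vectors. For one $i$ in each orbit choose a fixed vector $e_i'\in I_i\setminus L_{i+1}$, and put $e'_{\gamma(i)}=\gamma e_i'$. By \eqref{star} each $e'_j$ generates $L_j/L_{j+1}$. Thus $e_j\mapsto e'_j$ is the required isomorphism. This also proves (iii).

\emph{Step 3: the general case.} Let $L\in X_w$. For a block $B=[a,b)$ put $G_B=L_a/L_b$. By \eqref{zass}, $\Phi$ induces semilinear bijections $G_B\to G_{x(B)}$ commuting with $\Pi$. By Lang's theorem, for a chosen block $B$ of slope $s$ the module $G_B$ has a composition series stable under $\theta_s$. Transport it to the other blocks by $\Delta$. We obtain a chain in $X_x$ which agrees with $L$ at the ends of all blocks. By Step 2 we may identify $N$ with $N_x$. Then $X_w$ is the disjoint union of the $J$-translates of the closed subscheme $Y$ of chains agreeing with $E$ at the ends of all blocks.

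For $E$ the modules $G_B$ are killed by $p$, by the first paragraph of the proof. A point of $Y$ is therefore given by a flag $\mathcal F$ in $G_B$ for each chosen block $B$, such that $\mathcal F$ and $\theta_s\mathcal F$ are in Coxeter position. Up to perfection such flags form a Drinfeld space of dimension $|B|-1$ \cite[2.2]{DL}. This proves (i).

The fixed vectors of $\theta_s$ form a space of dimension $d_s$ over a division algebra, in which a generator of $\Delta/\theta_s^\Z$ is a uniformiser. The group $J$ is the product of the corresponding general linear groups. The ends of the blocks induce in each of these spaces a periodic lattice chain. Its period is the number of orbits of blocks of slope $s$. The stabiliser of $Y$ is the product of the stabilisers of these chains, which gives (ii).
\end{proof}

\begin{theorem}\label{compare}
For admissible $w$, the following are the same in cases {\rm(I)} and {\rm(II)}: whether $X_w$ is empty, its dimension, the number of $J$-orbits of top-dimensional components, and the number of those orbits which are isomorphic to $J/J_0$.
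\end{theorem}
\begin{proof}
We use induction on $l(w)$. By Lemma \ref{normal} and Proposition \ref{red}(i), we may assume that $w$ is a normal form or is as in Proposition \ref{red}(ii). The first case is Proposition \ref{base}. In the second, $\dim X_w=1+\max(\dim X_{sw},\dim X_{sws})$. The top-dimensional components of $X_w$ then correspond equivariantly to the components of $X_{sw}$ and $X_{sws}$ attaining this maximum.
\end{proof}

\section{Irreducible components}

\subsection{Components of top dimension}
\begin{proposition}\label{top}
Theorem \ref{known} holds with $\M_\lambda,J,J_0$ in place of $X_\lambda(N'),J',J_0'$.
\end{proposition}
\begin{proof}
Both schemes are empty if $\lambda$ has more than $m$ parts. Otherwise let $S_\lambda$ be the finite set of $w$ for which $(\lfloor w(i)/m\rfloor)_{0\le i<m}$ is a permutation of $(\lambda_1,\dots,\lambda_m)$. Its elements are admissible. By \eqref{rank}, a chain lies in $\bigcup_{w\in S_\lambda}X_w$ if and only if $\Phi L_0\subseteq L_0$ and $L_0/(\Phi L_0+\Pi^iL_0)$ has length $\rho_i(\lambda)$ for all $i$. In both cases $L_0/\Pi L_0$ is then killed by $p$. So this union is a bundle of full flag varieties, over $\M_\lambda$ in case (I) and over $X_\lambda(N')$ in case (II). Now apply Theorem \ref{compare}.
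\end{proof}

\subsection{Equidimensionality}
Since $c(\kappa)>c(\lambda)$ for $\kappa<\lambda$, Theorem B follows from Proposition \ref{top} and the next result.

\begin{proposition}
At every $k$-point $x$, the scheme $\M_{\le\lambda}$ has dimension at least $\delta-c(\lambda)$.
\end{proposition}
\begin{proof}
Consider pairs consisting of a $\sigma$-linear endomorphism $A$ of $k^n$ and a flag with $\dim\mathcal F_i=\rho_i(\lambda)$ and $A\mathcal F_i\subseteq\mathcal F_{i-1}$. They form a vector bundle over a partial flag variety, of total dimension $n^2-n-2c(\lambda)$. Such a flag exists if and only if $A$ is nilpotent of type at most $\lambda$. For sufficiency use a Jordan basis and the Gale--Ryser theorem. The flag is unique if the type is $\lambda$. So these $A$ form an irreducible closed set of codimension $n+2c(\lambda)$. Apply (D1) to the $p$-operation on the Lie algebra over $D$. We find an irreducible closed $Z\subseteq D$ of dimension at least $mn-n-2c(\lambda)$ on which the type is at most $\lambda$.

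The groups over $Z$ have no multiplicative part. Their Newton polygons thus give concave functions $\Gamma'\ge\Gamma$ on $[0,m]$, where an \'etale part contributes a horizontal edge. Proposition \ref{top}, applied to the bi-infinitesimal part, gives $\Gamma'\le\Lambda$. Each $\Gamma'$ is determined by the lattice points on or below it. So a strictly decreasing sequence of such polygons has at most
\[
\sum_{a=1}^m(\Lambda(a)-\lfloor\Gamma(a)\rfloor)=\delta-c(\lambda)+m-r
\]
steps. By (D2) there is an integral closed subscheme $\Spec R\subseteq Z$ with constant Newton polygon and
\[\dim R\ge mn-m-n+r-\delta-c(\lambda).\]

By (D4) the quasi-isogeny at $x$ extends over the perfection of $R$. This gives a local homomorphism $\mathcal O_{\M_{\le\lambda},x}\to R^{1/p^e}$ for some $e$. On its closed fibre the $p$-divisible group is geometrically isomorphic to $X_x$. By (D3) we obtain
\[\dim_x\M_{\le\lambda}\ge\dim R-(mn-m-n+r-2\delta)\ge\delta-c(\lambda).\qedhere\]
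\end{proof}

\subsection{The kernel of $p$}
\begin{proof}[Proof of Theorem D]
Here $m=n=6$, $\delta=15$ and $FM_0=VM_0$. Let $\mathcal D$ be the Dieudonn\'e ring and $Q=F^3-V^3$. Let $G$ have the Dieudonn\'e module $(\mathcal D/(\mathcal Dp+\mathcal DQ))^2$, of length $12$. The locus $Y$ where $X[p]\cong G$ lies in $\M_{(3,3)}$, so $\dim Y\le12$.

Consider the pairs $v=(v_1,v_2)$ in $M_0$ such that the vectors $F^2v_i,FVv_i,V^2v_i$ form a basis of $F^2M_0/F^3M_0$. Modulo $pM_0$ they form a nonempty open subset of a space of dimension $24$. The lattice $M=\mathcal Dv_1+\mathcal Dv_2$ contains $pM_0$ with colength $6$. Each $M$ thus arises from a family of pairs of dimension at most $12$, so these lattices form a family of dimension at least $12$.

Apply $F$ and $V$ to the above basis, and use $F^4M_0\subseteq pM$. This gives $F^3v\equiv AV^3v$ modulo $pM$, with an invertible matrix $A$. By Lang's theorem we can change the generators so that $A=1$. Comparing lengths gives $M\in Y$. Hence $\dim Y=12$.

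Now let $t_0,\dots,t_4$ and the entries of five $2\times2$ matrices $P_{-2},\dots,P_2$ be variables. Put $c=[t_0]p+[t_1]F^3+[t_2]pF+[t_3]pV+[t_4]V^3$, and consider the relations
\[
Qv=\begin{pmatrix}0&p\\c&0\end{pmatrix}v+\sum_{i=0}^2[P_i]F^iv+\sum_{i=1}^2[P_{-i}]V^iv .
\]
The coefficients of $F^3v$ and $V^3v$ are invertible. So the relations define a display \cite{Zi} over the power series ring in these $25$ variables, with normal decomposition $\langle v,Fv,F^2v\rangle\oplus\langle Vv,V^2v,V^3v\rangle$. Its special fibre is supersingular with $p$-kernel $G$, and gives a point $x\in Y$.

Suppose that a geometric fibre is supersingular with $p$-kernel $G$. Then $F^3$ kills $M/VM$ and $V^3$ kills $M/FM$, so all $P_i$ vanish. The isocrystal is then cyclic with polynomial
\begin{multline*}
(Q^2-pc)F^6=F^{12}-[t_1]pF^9-[t_2]p^2F^7-(2p^3+[t_0]p^2)F^6\\
-[t_3]p^3F^5-[t_4]p^4F^3+p^6.
\end{multline*}
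Its Newton polygon is a line only if all $t_i$ vanish. Thus the preimage of $\Spec\widehat{\mathcal O}_{Y,x}\subseteq D$ in our family is the closed point. By (D1), $\dim_xY\le36-25=11$.
\end{proof}

\section{Connected components}

Let $\lambda\ge\Gamma$. Call two $k$-points of $\M_{\le\lambda}$ \emph{linked} if a chain of rational curves in $\M_{\le\lambda}$ joins them. Theorem A follows from the three lemmas of this section.

\begin{lemma}
Every $k$-point is linked to a point of $J\cdot M_0$.
\end{lemma}
\begin{proof}
Lift the point to a chain $L\in X_w$ in the flag bundle of $\W$ over $\M_{\le\lambda}$. We use induction on $l(w)$. The irreducible components of the flag bundle are proper. Suppose that $L$ lies on a rational curve which is closed in $X_w$ and not proper. Then the closure of this curve meets some $X_{w'}$ with $w'<w$, and we are done.

Choose $w\to ux$ as in Lemma \ref{normal}. If the length drops along the way, Proposition \ref{red} provides such a curve. Otherwise $X_w\cong X_{ux}$. If $u\ne1$, we take a line in one of the Drinfeld spaces. If $u=1$, then $w$ is conjugate to a straight element of the same length, and so is straight. Then $L_0\in J\cdot M_0$ by Proposition \ref{base}(iii).
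\end{proof}

\begin{lemma}
All points of $J_\lambda\cdot M_0$ are linked.
\end{lemma}
\begin{proof}
Let $a_j=m_1+\dots+m_j$ and assume $\Lambda(a_j)>\Gamma(a_j)$. It suffices to link $M_0$ with $\varpi_j\varpi_{j+1}^{-1}M_0$. Put $A=\varpi_jM_0$. As in \cite[Section 3]{V1}, both lattices lie on the projective line of Dieudonn\'e lattices $M=A+Wv$, where $v\notin A$ is a combination of $e_{j,0}$ and $e_{j+1,-1}$. We check that this line lies in $\M_{\le\lambda}$.

Modulo $VA+F^iA$, each of $Vv$ and $F^iv$ spans a module of length at most one. The first vanishes if $i<n_{j+1}/m_{j+1}$, and the second if $i>n_j/m_j$. Hence $\rho_i(M)\ge\rho_i(A)$ for $i$ outside the interval $[n_{j+1}/m_{j+1},n_j/m_j]$, and $\rho_i(M)\ge\rho_i(A)-1$ inside it. On the other hand, \eqref{rho} gives
\[
\rho_i(A)=\sum_t\min(n_t,im_t)=\min_{0\le a\le m}(ia+n-\Gamma(a))\ge\rho_i(\lambda).
\]
For $i$ in the interval the minimum is attained at $a_j$, so the inequality is strict. Thus $\rho_i(M)\ge\rho_i(\lambda)$ for all $i$.
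\end{proof}

\begin{lemma}
The stabiliser of the connected component of $M_0$ is contained in $J_\lambda$.
\end{lemma}
\begin{proof}
We use induction on $r$. Suppose first that $\Lambda(a_j)>\Gamma(a_j)$ for all $j<r$. By the Cartan decomposition, $J_\lambda$ consists of all $g\in J$ whose determinant is a unit. The claim follows since the volume of a lattice is locally constant.

Suppose next that $\Lambda(a)=\Gamma(a)$ at a point $a$ where the slope of $\Gamma$ changes. Cut there, writing $N=N^1\oplus N^2$, $\lambda=(\lambda^1,\lambda^2)$ and $\alpha=(\alpha^1,\alpha^2)$. Both $J$ and $J_\lambda$ decompose accordingly. Direct sum defines an equivariant closed immersion
\[
\M_{\le\lambda^1}(N^1)\times\M_{\le\lambda^2}(N^2)\longrightarrow\M_{\le\lambda}.
\]
Both sides have the same dimension by \eqref{dimsum}. In a tableau of shape $\lambda$ and content $\alpha$, the entries $1,\dots,a$ must fill the first $a$ rows. Hence $K_{\lambda\alpha}=K_{\lambda^1\alpha^1}K_{\lambda^2\alpha^2}$. By Theorem B the immersion is surjective, and induction applies.

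In the remaining case $\Lambda(a_j)=\Gamma(a_j)$ at an interior point of a maximal segment of $\Gamma$. On this segment $\Lambda-\Gamma$ is concave and nonnegative, hence zero. As the previous case is excluded, the segment is all of $[0,m]$. Then $\M_{\le\lambda}$ has dimension zero, and the stabiliser is $J_0$.
\end{proof}

\section{Cohomology}

The cohomology of $\Mr$ is the inverse limit of that of its projective closed subschemes. We ignore Tate twists. The Hodge filtration and the conjugate filtration of $M/pM$ give $\operatorname{ch}_i(\Lie X)=-p^{-i}\operatorname{ch}_i(\W)$ for $i>0$. So the Chern classes of the two bundles generate the same ring. Moreover $s_\kappa(\W)$ is a nonzero multiple of $s_{\kappa^T}(\Lie X)$, where $\kappa^T$ is the transposed partition. Let $\mathfrak a$ be the kernel of
\[\Q_\ell[x_1,\dots,x_m]^{S_m}\to H^*(\Mr,\Q_\ell),\qquad f\mapsto f(\W).\]

\subsection{A difference operator}
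\begin{proposition}\label{mac}
The ideal $\mathfrak a$ is spanned by Schur polynomials. If it contains $s_\kappa$, it contains $s_{\kappa'}$ for all $\kappa'\supseteq\kappa$.
\end{proposition}
\begin{proof}
Let $f\in\mathfrak a$, and let $Y\subseteq\Mr$ be projective. Let $P\to Y$ be the bundle of hyperplanes $H\subset\W$, and put $L=\W/H$. The $\sigma^{-1}$-linear map $V:H\to L$ is a linear map $H\to L^{\otimes p}$. Let $Z$ be its zero locus and $e\in H_Z^{2m-2}(P)$ its Euler class with supports.

Over $Z$ the preimage $M'\subset M$ of $H$ is stable under $F$ and $V$. So it defines a morphism $Z\to\Mr$. The bundle $M'/FM'$ is an extension of $H$ by $FM/FM'\cong L^{\otimes p}$. Hence $f(H\oplus L^{\otimes p})$ vanishes on $Z$, and its product with $e$ vanishes on $P$. Pushing forward to $Y$, we find that $\mathfrak a$ contains
\[
Tf=\sum_{i=1}^m\ \prod_{j\ne i}\frac{px_i-x_j}{x_i-x_j}\ f(x_1,\dots,px_i,\dots,x_m).
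\]
This is Macdonald's operator \cite[VI.3]{Mac} with both parameters equal to $p$. Multiplication by the Vandermonde determinant turns it into the sum of the substitutions $x_i\mapsto px_i$. Therefore
\[Ts_\kappa=\Bigl(\sum_{i=1}^mp^{\kappa_i+m-i}\Bigr)s_\kappa .\]
These eigenvalues are pairwise distinct, by uniqueness of expansions in base $p$. This proves the first claim. The second follows from the first and Pieri's rule.
\end{proof}

\subsection{Vanishing of rectangular classes}
\begin{proposition}\label{van}
Let $1\le a\le m$, and let $b$ be an integer with $0\le b<\Gamma(a)$. Put $c=n-b$. Then $s_{(a^c)}(\Lie X)=0$, and hence $s_{(c^a)}\in\mathfrak a$.
\end{proposition}
\begin{proof}
\emph{Step 1: the generic fibre.} Let $C$ be a complete algebraically closed extension of $W[1/p]$, which we may enlarge. We use coefficients $\Z/\ell^t$. \'Etale locally, $\M$ is the completion of a smooth $W$-scheme along a closed subscheme (\cite[Ch.~6]{RZ}, \cite{Fa}). By \cite[Thm.~3.1]{Be}, a projective subscheme of $\Mr$ therefore has the same cohomology as its tube in the generic fibre $\M_C$. This identification respects Chern classes. The tube is a countable increasing union of quasi-compact open subsets with finite cohomology groups. So it suffices to prove the vanishing on each quasi-compact open $Y\subseteq\M_C$.

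Over $Y$ we have the period map $N\otimes\mathcal O_Y\twoheadrightarrow\Lie X$. Put $s=a+b$. Consider pairs consisting of an $s$-dimensional subspace $U$ and an $n$-dimensional quotient of $N_C$. Let $\Sigma$ be the closed subvariety of the product of Grassmannians where $U$ maps to the quotient with rank at most $b$. It has codimension $ac$. By the Giambelli formula, for any fixed $U$ its class pulls back to $s_{(a^c)}(\Lie X)$ on $Y$.

Let $\E=\bigoplus_j\E_j$, with $\E_j\cong\mathcal O(n_j/h_j)$, be the bundle on the Fargues--Fontaine curve attached to $\mathbb X$. Its fibre at the point $\infty$ is $N_C$. Over any perfectoid space mapping to $Y$, the period map gives an exact sequence
\begin{equation}\label{ff}
0\to V_pX\otimes\mathcal O\to\E\to i_{\infty*}\Lie X\to0,
\end{equation}
see \cite[Thm.~24.2.5]{SW}. Let $\E'\subseteq\E$ be a subbundle of rank $s$ and degree $d$, with fibre $U$ at $\infty$. At each geometric point, the kernel $\mathcal K$ of $\E'\to i_{\infty*}\Lie X$ embeds in a trivial bundle, so has degree at most zero. Hence $U\to\Lie X$ has rank at least $d$. If the rank is $d$, then $\mathcal K=V'\otimes\mathcal O$ for a subspace $V'\subseteq V_pX$. In particular, if $d>b$ the preimage of $\Sigma$ is empty, and we are done.

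\emph{Step 2: a connected family of subbundles.} Let $\operatorname{HN}$ be the Harder--Narasimhan polygon of $\E$. It is the image of the graph of $\Gamma$ under $(x,y)\mapsto(x+y,y)$. Our assumption thus says that $b<\operatorname{HN}(s)$. If $s=h_1+\dots+h_j$ for some $j$, then $\E'=\E_1\oplus\dots\oplus\E_j$ has degree larger than $b$. So assume that $s=h_1+\dots+h_{j-1}+s'$ with $0<s'<h_j$.

Let $\mathcal G$ be semistable of rank $s'$ and degree $\lfloor s'n_j/h_j\rfloor$. Its slope is strictly smaller than that of $\E_j$. By \cite[Thm.~1.1.2]{Bi}, a semistable bundle is an extension of any two semistable bundles whose ranks and degrees add up to its own, with the one of smaller slope as subbundle. So there is an embedding $f_0:\mathcal G\to\E_j$ as a subbundle. Put $\E'=\E_1\oplus\dots\oplus\E_{j-1}\oplus\mathcal G$. Its degree is $\lfloor\operatorname{HN}(s)\rfloor\ge b$, and by Step 1 we may assume that it equals $b$.

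The bundle $\mathcal G^\vee\otimes\E_j$ is semistable with slope in $(0,1)$. Hence the maps $\mathcal G\to\E_j$ form a perfectoid open polydisc \cite[Prop.~II.2.5]{FS}. Let $g$ be a maximal minor of the map on fibres at $\infty$ with $g(f_0)\ne0$. In a closed polydisc containing $f_0$ and $pf_0$, let $S$ be the rational subset $|g|\ge|g(pf_0)|$. It contains both points.

The space $S$ is connected. Indeed, after tilting and approximation \cite[Cor.~6.7]{S1}, we may replace $g$ by a polynomial in $p$-power roots of the coordinates. Every point of a Berkovich polydisc is joined to the Gauss point by a path along which the absolute value of a polynomial does not decrease.

\emph{Step 3: decomposing the class.} Each $f\in S$ gives an injection $\iota_f:\E'\to\E$ which is injective on the fibre at $\infty$. So $Y\times S$ maps to the product of Grassmannians. Let $Z\subseteq Y\times S$ be the preimage of $\Sigma$, and let $\xi\in H_Z^{2ac}(Y\times S)$ be the pullback of its class with supports.

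Fix a nonzero section $\tau$ of $\det\E'\cong\mathcal O(b)$ with divisor $b\infty$. At a geometric point of $Z$ we have $\mathcal K=V'\otimes\mathcal O$ and $\det\mathcal K=(\det\E')(-b\infty)$. So $(\wedge^s\iota_f)(\tau)$ is a nonzero element of $\wedge^sV_pX$. By \eqref{ff}, the local system $\wedge^sV_pX$ is closed in the space of sections of $\wedge^s\E$, being defined by vanishing conditions at $\infty$. Hence $(\wedge^s\iota_f)(\tau)$ is a nowhere vanishing section of this local system over the closed subdiamond $Z$. Its valuation with respect to $\wedge^sT_pX$ is locally constant.

Let $Z_i$ be the locus where this valuation is $i$. As $Z$ is quasi-compact, only finitely many $Z_i$ are nonempty, and $\xi=\sum_i\xi_i$ with $\xi_i$ supported on $Z_i$. For $f\in S(C)$ let $\xi_i(f)\in H^{2ac}(Y)$ be the restriction of $\xi_i$ to $Y\times\{f\}$.

By base change \cite[Prop.~17.6]{S2}, the higher direct images of the constant sheaf under $Y\times S\to S$ are constant. Since $S$ is connected, $\xi_i(f)$ is independent of $f$. On the other hand, $f_0$ and $pf_0$ define the same subspace $U$, and the corresponding valuations differ by $s'$. Thus
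\[\xi_i(f_0)=\xi_{i+s'}(pf_0)=\xi_{i+s'}(f_0)\]
for all $i$. Almost all of these classes vanish, so all of them do. Their sum is $s_{(a^c)}(\Lie X)$.
\end{proof}

\subsection{The cohomology ring}
\begin{proof}[Proof of Theorem C]
If $\kappa\not\subseteq\mu$, then $\kappa$ contains a rectangle $(c^a)$ with $c=\mu_a+1$. Here $b=n-c=\lceil\Gamma(a)\rceil-1$ satisfies $0\le b<\Gamma(a)$. By Propositions \ref{van} and \ref{mac} we get $s_\kappa\in\mathfrak a$.

The determinant bundle of the lattice $FM$ is $\mathcal L^{\otimes p}$. So $\det\W\cong\mathcal L^{\otimes(p-1)}$ is ample on each irreducible component. These are projective of dimension $\delta$, hence $s_{(1)}^\delta\notin\mathfrak a$. The only partition of $\delta$ contained in $\mu$ is $\mu$ itself, so $s_\mu\notin\mathfrak a$. Proposition \ref{mac} now shows that $\mathfrak a$ is spanned exactly by the $s_\kappa$ with $\kappa\not\subseteq\mu$. This proves (i).

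The classes $s_\kappa(\W)$ are invariant under $J$, which permutes the connected components transitively. So they remain independent on $\Mr^0$. Let $N$ be simple. By \cite[Thm.~C]{V1} and \cite[6.3]{dJO}, the sum of the Betti numbers of $\Mr^0$ is $\frac1{m+n}\binom{m+n}m$. The partitions contained in $\mu$ correspond to the lattice paths from $(0,0)$ to $(m,n)$ above the diagonal. As $m$ and $n$ are coprime, exactly one cyclic shift of each path has this property. So the two numbers agree, which proves (ii).
\end{proof}

\end{document}
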